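\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ex}{ex}

\title{The Zarankiewicz problem on multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_rn$ be the minimum degree threshold for $K_r$ in an $r$-partite graph with parts of size $n$. We prove that, for all $r\ge3$ and $t\le s$, minimum degree $c_rn+O(n^{1-1/t})$ forces $K_{t,s,\dots,s}$. For $r=3$ this confirms a conjecture of Di Braccio and Illingworth, who proved the case $s=t$. Taking $s=t$ and $r\ge5$ odd settles the cases of their $r$-partite problem left open by Tang and Zhao. The bound is tight whenever the K\H{o}v\'ari--S\'os--Tur\'an bound is.

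For $r\ge4$ and $t\ge2$ we also determine the order of the error term, without any unproved hypothesis, in terms of bipartite Zarankiewicz numbers.
\end{abstract}

\section{Introduction}

A recurring theme in extremal graph theory, going back to Erd\H{o}s and Stone~\cite{ES}, is that a graph slightly denser than is needed to force a clique already contains a blow-up of that clique. The extra density required is typically governed by the Zarankiewicz problem, which asks how many edges a bipartite graph can have without containing $K_{t,s}$.

Bollob\'as, Erd\H{o}s, and Szemer\'edi~\cite{BES} began the study of such questions for minimum degrees in \emph{balanced $r$-partite graphs}, whose parts $V_1,\dots,V_r$ all have size $n$. The threshold for $K_r$ was found through the work of Graver (see~\cite{BES}), Jin~\cite{Jin}, Haxell~\cite{Hax}, Szab\'o and Tardos~\cite{ST}, and Haxell and Szab\'o~\cite{HS}. Up to rounding it is $c_rn$, where
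\[
c_r=r-1-\frac{k}{2k-1},\qquad k=\lfloor r/2\rfloor .
\]
In particular $c_3=1$. For $t\le s$, let $H=K_{t,s,\dots,s}$ be the complete $r$-partite graph with one class of size $t$ and $r-1$ classes of size $s$. Define $\tau_r(n)=\tau_r(n;t,s)$ so that $c_rn+\tau_r(n)$ is the largest minimum degree of an $H$-free balanced $r$-partite graph.

\begin{prob}\label{prob}
How large is $\tau_r(n;t,s)$?
\end{prob}

The case $r=3$, $s=t$ was posed in~\cite{BES}. Following bounds in~\cite{BES,BZ}, Chen, He, Lo, Luo, Ma, and Zhao~\cite{CHLLMZ} obtained $O(n^{1-1/(t^2+t)})$, and Di Braccio and Illingworth~\cite{DI} proved that $\tau_3(n;t,t)=O(n^{1-1/t})$. The latter authors conjectured that this bound holds for every complete tripartite graph whose smallest class has size $t$. They also asked for $\tau_r(n;t,t)$ when $r\ge4$. Dai, Liu, and Zhang~\cite{DLZ} gave a first bound, linear in $n$. Tang and Zhao~\cite{TZ} then showed that $\tau_r(n;t,t)=O(n^{1-1/t})$ for even $r$.

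Our main result covers all $r$ and all class sizes.

\begin{thm}\label{thm:main}
For all integers $r\ge3$ and $1\le t\le s$ there is a constant $C$ such that every balanced $r$-partite graph with minimum degree at least $c_rn+Cn^{1-1/t}$ contains $K_{t,s,\dots,s}$.
\end{thm}

The case $r=3$ is the conjecture from~\cite{DI}. For odd $r\ge5$ the theorem is, to our knowledge, new even when $s=t$. These two cases are the substance of the paper; the even case falls out of our set-up in a few lines.

Whether $n^{1-1/t}$ is the right order depends on the Zarankiewicz problem. For $r\ge4$ we can make this dependence exact. Let $\ex(m,n)$ be the largest number of edges in an $m\times n$ bipartite graph containing no $K_{t,s}$, in either orientation. Let $\beta(n)$ be the largest $m$ for which there is a $K_{t,s}$-free $m\times n$ bipartite graph in which each of the $m$ vertices has degree at least $m$.

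\begin{thm}\label{thm:order}
Let $2\le t\le s$. Then
\[
\tau_r(n)=\begin{cases}\Theta(\ex(n,n)/n)&\text{if $r\ge4$ is even,}\\ \Theta(\beta(n))&\text{if $r\ge5$ is odd,}\end{cases}
\]
and $\tau_3(n)=\Omega(\beta(n))$.
\end{thm}

We will see that $\beta(n)=\Omega(\ex(n,n)/n)$. The norm graphs of Alon, R\'onyai, and Szab\'o~\cite{ARS} show that $\ex(n,n)=\Omega(n^{2-1/t})$ when $s>(t-1)!$, and this is conjectured for all $s\ge t$. We therefore have the following.

\begin{cor}
If $r\ge3$, $2\le t\le s$, and $s>(t-1)!$, then $\tau_r(n;t,s)=\Theta(n^{1-1/t})$.
\end{cor}

Section~\ref{sec:ex} contains the constructions and Section~\ref{sec:tools} two counting lemmas. We treat $r=3$ in Section~\ref{sec:three} and $r\ge4$ in Section~\ref{sec:many}; these two sections are independent. Section~\ref{sec:end} describes what remains open.

Throughout, implicit constants may depend on $r$, $t$, and $s$, and we write $V_I=\bigcup_{i\in I}V_i$. The \emph{partite complement} $\Gamma$ of $G$ consists of the non-edges of $G$ between different parts. With $D=kn/(2k-1)$,
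\[
\delta(G)\ge c_rn+\tau\quad\Longleftrightarrow\quad\Delta(\Gamma)\le D-\tau .
\]
An \emph{independent transversal} (IT) of $I\subseteq[r]$ consists of one vertex from each $V_i$, $i\in I$, and is independent in $\Gamma$. Equivalently, it is a clique of $G$.

\section{Extremal examples}\label{sec:ex}

In this section $t\ge2$. We start from the Szab\'o--Tardos construction~\cite{ST}, built one part at a time as in Haxell and Wdowinski~\cite{HW}.

\begin{lem}\label{lem:half}
Let $d$ be an integer with $n/2\le d\le D$, and let $h=(2k-1)(D-d)$. There is a $k$-partite graph with parts of size $n$, consisting of $k-1$ disjoint copies of $K_{d,d}$ and a set $S$ of $d+h$ isolated vertices, in which every independent transversal meets $S$.
\end{lem}

\begin{proof}
Let the copies of $K_{d,d}$ be $(A_i,B_i)$ for $1\le i<k$, and put $S_1=S$. For $i<k$, let $V_i$ consist of $A_i$ and $n-d$ vertices of $S_i$, and let $S_{i+1}$ consist of $B_i$ and the rest of $S_i$. This is possible since $|S_{i+1}|=|S_i|+2d-n\ge|S_i|\ge n-d$. Finally put $V_k=S_k$, which has size $d+h+(k-1)(2d-n)=n$.

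By downward induction, every independent transversal of $V_i,\dots,V_k$ meets $S_i$. Indeed, one that meets $S_{i+1}$ but not $S_i$ would meet both $A_i$ and $B_i$.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\tau_r(n)=\Omega(\ex(n,n)/n)$ for even $r$, and $\tau_r(n)=\Omega(\beta(n))$ for odd $r\ge3$.
\end{prop}

\begin{proof}
Both quantities are $\Omega(n^{1/2})$ and, by~\eqref{eq:kst} below, $o(n)$. We shall choose $d$ with $D-d=o(n)$ and build $\Gamma$ with $\Delta(\Gamma)\le d$ and $G$ being $H$-free. This gives $\tau_r(n)\ge D-d=h/(2k-1)$.

Place two copies of the graph from Lemma~\ref{lem:half} in $\Gamma$, on the first $k$ parts and the next $k$ parts, with special sets $S$ and $S'$. A copy of $H$ in $G$ has one class in each part. Every transversal of its first $k$ classes meets $S$, so one of these classes lies inside $S$. Likewise some class lies inside $S'$.

\emph{Even $r$.} Let $G[S,S']$ be $K_{t,s}$-free with minimum degree at least $h$. Then $\Delta(\Gamma)\le d$ and $G$ is $H$-free. To see that we may take $h=\Omega(a)$, where $a=\ex(n,n)/n$, start with a $K_{t,s}$-free bipartite graph with at most $2n$ vertices and minimum degree at least $a/2$. Disjoint copies of it and of its mirror image form a balanced bipartite graph with sides of size between $|S|$ and $|S|+2n\le5|S|$. By Chernoff's bound, random subsets of size $|S|$ of the two sides induce minimum degree at least $a/20$.

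\emph{Odd $r$.} Split $S=S_0\cup Z$ and $S'=S_0'\cup Z'$ with $|Z|=|Z'|=h$, and split $V_r=B\cup B'$ as evenly as possible. In $\Gamma$, join $B$ to $S_0$, $B'$ to $S_0'$, and $Z$ to $Z'$ completely. Let $G[Z,S_0']$ and $G[Z',S_0]$ be $K_{t,s}$-free graphs in which every vertex of $Z\cup Z'$ has degree at least $h$. All remaining pairs from different parts are edges of $G$. Vertices of $S_0\cup S_0'$ have $\Gamma$-degree at most $\lceil n/2\rceil+h\le d$, and so $\Delta(\Gamma)\le d$.

Suppose $G$ contains $H$. By symmetry its class in $V_r$ meets $B$. Then its class in $S$ lies in $Z$, and so its class in $S'$ lies in $S_0'$. This gives a $K_{t,s}$ in $G[Z,S_0']$, a contradiction.

Any $h\le\beta(n)/3$ is possible here. Take the graph defining $\beta(n)$ and cut its side of size $n$ into three blocks of size at most $d$. For one of the blocks, at least $\beta(n)/3$ vertices have at least $\beta(n)/3$ neighbours in it.
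\end{proof}

For $r=3$, related examples that attach the $K_{t,s}$-free graph to a small set appear in~\cite{CHLLMZ,DI}.

\section{Counting tools}\label{sec:tools}

The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} states that
\begin{equation}\label{eq:kst}
\ex(m,n)\le(s-1)^{1/t}mn^{1-1/t}+(t-1)n .
\end{equation}
Hence $\ex(m,n)=O(mn^{1-1/t})$ whenever $m\ge n^{1-1/t}$, including when $t=1$. By averaging, $\ex(m,n)/m$ is non-increasing in $m$. The parameter $\beta$ satisfies a similar bound.

\begin{lem}\label{lem:beta}
If $t\ge2$ and $m\ge\beta=\beta(n)$, then $\ex(m,n)\le3\beta m$.
\end{lem}

\begin{proof}
Take an extremal graph. Split each of its $m$ vertices into as many vertices of degree $\beta+1$, with disjoint neighbourhoods, as possible, discarding at most $\beta$ edges per vertex. Two copies of one vertex have no common neighbour, so the new graph is $K_{t,s}$-free. It therefore has at most $\beta$ new vertices, and $\ex(m,n)\le\beta m+\beta(\beta+1)$.
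\end{proof}

For the rest of this section, $G$ is an $H$-free balanced $r$-partite graph. Given sets $X_i\subseteq V_i$ for $i\ge3$, an edge between $V_1$ and $V_2$ is \emph{$c$-heavy} with respect to these sets if a proportion at least $c$ of the tuples in $X_3\times\dots\times X_r$ complete it to a $K_r$. The same definition applies to any two parts. The next lemma is a standard argument of Erd\H{o}s~\cite{Erd}.

\begin{lem}\label{lem:heavy}
For each $c>0$ there is $C$ such that, if $X_1\subseteq V_1$ and $|X_3|,\dots,|X_r|\ge C$, then at most $C\ex(|X_1|,n)$ edges between $X_1$ and $V_2$ are $c$-heavy.
\end{lem}

\begin{proof}
Pick $s$ independent uniform vertices from each of $X_3,\dots,X_r$. Apply Jensen's inequality to one part at a time. It shows that all $s^{r-2}$ transversals of these vertices complete a given $c$-heavy edge with probability at least $c'=c^{s^{r-2}}$. For large $C$, a vertex is repeated with probability at most $c'/2$. So some $K_{s,\dots,s}$ with $r-2$ classes has a proportion at least $c'/2$ of the heavy edges in its common neighbourhood. Those edges contain no $K_{t,s}$.
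\end{proof}

In particular, $G$ has $o(n^r)$ copies of $K_r$. The next lemma says that there are few cliques whose degrees alone guarantee many common neighbours in another part. For $r=3$ these are the \emph{boosters} of~\cite{DI}, and the lemma generalises the treatment of dense graphs of boosters given there.

\begin{lem}\label{lem:booster}
For each $c\in(0,1]$ there is $C$ such that the following holds. Let $[r]=L\cup\{j\}\cup Q$ be a partition with $L\neq\emptyset$, let $Y\subseteq V_j$, and let $X_i\subseteq V_i$ have size at least $m\ge C$ for $i\in L$. Let $\mathcal K\subseteq\prod_{i\in L}X_i$ be a family of cliques such that, for each $K\in\mathcal K$,
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\sum_{x\in K}|Y\sm N(x)|<|Y|-C\ex(m,n)/m$;
\item if $y\in Y$ is adjacent to all of $K$, then $K\cup\{y\}$ lies in at least $cn^{|Q|}$ copies of $K_r$.
\end{enumerate}
Then $|\mathcal K|<c\prod_{i\in L}|X_i|$.
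\end{lem}

\begin{proof}
Suppose not, and put $\eta=c/(20r)$. We first find sets $X_i'\subseteq X_i$ of size $\Omega_c(|X_i|)$ such that
\begin{equation}\label{eq:reg}
\text{$\mathcal K$ has density at least $c/2$ in every sub-box with sides of size at least $\eta|X_i'|$.}
\end{equation}
Start with $X_i'=X_i$. If \eqref{eq:reg} fails, then by averaging it fails for a sub-box with sides of size $\lceil\eta|X_i'|\rceil$. These sides and their complements cut the current box into $2^{|L|}$ boxes. In one of them the density has increased by at least $\eta^rc/2$, and we pass to it. This can happen only boundedly often.

Remove from each $X_i'$ the $\lceil\eta|X_i'|\rceil$ vertices with the most non-neighbours in $Y$. By~\eqref{eq:reg} the removed sets span a member of $\mathcal K$, so \emph{every} tuple of remaining vertices satisfies~(i). Write $\Pi_i=\prod_{l\in L\sm\{i\}}|X_l'|$. Also remove from $X_i'$ the vertices lying in fewer than $c\Pi_i/2$ members of $\mathcal K\cap\prod X_l'$. By~\eqref{eq:reg} there are fewer than $\eta|X_i'|$ of these. The remaining set $X_i''$ has size at least $(1-3\eta)|X_i'|$.

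Let $\mu_i(y)$ be the proportion of $X_i''$ that is not adjacent to $y$. Averaging~(i) gives
\begin{equation}\label{eq:avg}
\sum_{y\in Y}\Bigl(1-\sum_{i\in L}\mu_i(y)\Bigr)>C\ex(m,n)/m .
\end{equation}
Put $c_1=c\eta^r/4$. Call an edge $xy$ with $x\in X_i''$ and $y\in Y$ \emph{rich} if $x$ lies in at least $c_1\Pi_i$ members of $\mathcal K\cap\prod X_l'$ inside $N(y)$. Fix $y$ with $\sum_l\mu_l(y)<1$, and let $i$ maximise $\mu_i(y)$. We claim that a proportion at least $c_1$ of the edges from $y$ to $X_i''$ are rich.

If $1-\mu_i(y)\ge2\eta$, then $y$ has at least $\eta|X_l'|$ neighbours in every $X_l''$, and the claim follows from~\eqref{eq:reg}. Otherwise $\sum_{l\ne i}\mu_l(y)<2\eta$. Each neighbour $x\in X_i''$ of $y$ lies in at least $c\Pi_i/2$ members of $\mathcal K\cap\prod X_l'$. At most $(3r\eta+2\eta)\Pi_i\le c\Pi_i/4$ of them use a removed vertex or a non-neighbour of $y$. So $xy$ is rich, and the claim holds again.

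By the claim and~\eqref{eq:avg}, for some $i$ there are more than $(c_1/r)\,C|X_i''|\ex(m,n)/m$ rich edges between $X_i''$ and $Y$. By~(ii) they are $cc_1$-heavy with respect to the sets $X_l'$ for $l\in L\sm\{i\}$ and $V_l$ for $l\in Q$. Lemma~\ref{lem:heavy} bounds their number by $O_c(\ex(|X_i|,n))=O_c(|X_i|\ex(m,n)/m)$. This is a contradiction for large $C$.
\end{proof}

\section{Three parts}\label{sec:three}

Let $r=3$ and $\rho=n^{1-1/t}$. Suppose that $G$ is $K_{t,s,s}$-free and $\delta(G)\ge n+\tau$, where $\tau\ge C\rho$. We take $C$ large in terms of the finitely many constants that arise below.

Following~\cite{DI}, we order the parts cyclically and work with forward degrees. For $v\in V_i$, let $f(v)=|N(v)\cap V_{i+1}|$ and $M(v)=V_{i-1}\sm N(v)$. The degree condition says that
\begin{equation}\label{eq:fM}
|M(v)|\le f(v)-\tau .
\end{equation}
In particular $f(v)\ge\tau$. We write $e(v,B)=|N(v)\cap B|$.

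Here is the plan. Lemma~\ref{lem:booster} shows that $f$ decreases along most edges of a dense pair $(X,Y)$. We would like to move on to a dense pair starting in $Y$, and so decrease $f$ for ever. The danger is that the edges leaving $Y$ form a sparse graph and lead to vertices of much larger forward degree. We rule this out first.

\subsection{Sparse regime}

\begin{lem}\label{lem:sparse}
For each $R\ge1$ there is $\Lambda\ge1$ such that, for large $C$, there are no $m>0$, $A\subseteq V_1$, and $B\subseteq V_2$ satisfying
\begin{itemize}[nosep]
\item $|A|\ge m$ and $|B|\le Rm$,
\item $f(a)\le m/\Lambda$ and $e(a,B)\ge f(a)/4$ for all $a\in A$,
\item $f(b)\ge m$ for all $b\in B$.
\end{itemize}
\end{lem}

We put the class of size $t$ in $B$, choosing it by a form of dependent random choice~\cite{FS}. If its common neighbourhood has no $K_{s,s}$, then a typical common neighbour in $V_3$ is non-adjacent to all of $t$ typical common neighbours in $A$. The bound~\eqref{eq:fM} makes this too unlikely.

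\begin{proof}
Suppose such sets exist, and note that $m\ge\tau$. Choose $a\in A$ uniformly and then $b\in N(a)\cap B$ uniformly. Each edge at $a$ is chosen with probability
\[
w(a)=\frac1{|A|\,e(a,B)}\le\frac4{|A|f(a)}\le\frac4{|A|\tau}.
\]
Now make three further choices.
\begin{enumerate}[nosep]
\item Given $b$, let $S=(a_1,\dots,a_t)$ consist of independent samples from the law of $a$ given $b$. Independently, let $c$ be uniform in $N(b)\cap V_3$.
\item Given $(S,c)$, let $T=(b_1,\dots,b_t)$ consist of independent samples from the law of $b$ given $(S,c)$.
\item Given $T$, let $c^\circ$ be a fresh sample from the law of $c$ given $T$.
\end{enumerate}
Each $(S,b_i,c)$ has the law of $(S,b,c)$, and $(T,c^\circ)$ has the law of $(T,c)$. Every $b_i$ is adjacent to $a_1,\dots,a_t$ and $c^\circ$. Given $T$, the vertex $c^\circ$ is independent of $S$.

Write $p(\cdot)$ and $p(\cdot\mid\cdot)$ for mass functions evaluated at the observed values. Fix $\eps>0$, small in terms of $t$. An event holds \emph{typically} if it fails with probability $O_t(\eps)$. The symbol $\ll$ hides factors depending only on $t$, $R$, and $\eps$. We repeatedly use a trivial fact: if $q\ge0$ has total mass at most $1$, then $p(X)\ge\eps q(X)$ with probability at least $1-\eps$. For instance, typically
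\begin{equation}\label{eq:typ}
p(b_i)\ge\eps/|B|,\qquad p(c)\ge\eps/n,\qquad p(S,c)\ge\eps|A|^{-t}/n .
\end{equation}

\emph{Step 1: the conditional laws have small atoms.}
Let $u$ be one of $a_1,\dots,a_t,c$, and let $W$ list the others. Since $u$ and $W$ are independent given $b_i$,
\[
p(u,W,T)=p(u,W)^{1-t}\prod_ip(b_i,W)\,p(u\mid b_i).
\]
The trivial fact shows that typically
\[
p(u,W,T)\ge\eps\,p(W,T)p(u\mid T),\qquad p(W,T)\ge\eps\,p(W)\prod_ip(b_i\mid W),\qquad p(u,W)\ge\eps\,p(u)p(W).
\]
Combining these gives $p(u\mid T)\ll p(u)^{1-t}\prod_ip(u\mid b_i)$. Now $p(a_l)=1/|A|$, $p(a_l\mid b_i)=w(a_l)/p(b_i)$, and $p(c\mid b_i)\le1/m$. Using~\eqref{eq:typ}, we find that typically
\begin{equation}\label{eq:atoms}
p(a_l\mid T)\ll\frac{|B|^t}{|A|\tau^t}\ll\frac{n^{t-1}}{\tau^t},\qquad
p(c^\circ\mid T)\ll\frac{p(c^\circ)^{1-t}}{m^t}\ll\frac{n^{t-1}}{\tau^t}.
\end{equation}
If $t\ge2$, then also typically
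\[
p(b_i\mid S,c)=\frac{p(b_i)^{1-t}\,p(c\mid b_i)\prod_lw(a_l)}{p(S,c)}\ll\frac{|B|^{t-1}n}{m\tau^t}\ll\frac{n^{t-1}}{\tau^t}.
\]
As $n^{t-1}/\tau^t\le C^{-t}$, for large $C$ all three conditional masses are typically at most $\gamma=\eps^{s^2}/(2s^2)$. In particular, $b_1,\dots,b_t$ are typically distinct.

\emph{Step 2: typically $c^\circ\in M(a_l)$ for all $l$.}
Fix $l$ and a value of $T$ with distinct entries. Call a value of $a_l$ or $c^\circ$ \emph{light} if its conditional mass is at most $\gamma$. Suppose that, with conditional probability at least $\eps$, the vertices $a_l$ and $c^\circ$ are light and adjacent. Take $s$ independent copies of each. By Jensen's inequality, with probability at least $\eps^{s^2}$ all copies are light and all $s^2$ pairs are adjacent. A light vertex is repeated with probability at most $s^2\gamma<\eps^{s^2}$. So the common neighbourhood of $T$ contains $K_{s,s}$, which is impossible. With Step~1, this proves the assertion.

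\emph{Step 3: this is unlikely.}
For $z\in V_3$, let $\nu(z)$ be the sum of $w(a)$ over those $a\in A$ with $z\in M(a)$. By~\eqref{eq:fM}, $\sum_z\nu(z)\le4$. Thus, for small $\eps$, the following event $\mathcal E$ has probability at least $1/2$:
\[
c^\circ\in\bigcap_lM(a_l),\qquad p(b_1)\ge\frac{\eps}{|B|},\qquad\nu(c^\circ)\le\frac{4p(c^\circ)}{\eps},\qquad p(c^\circ\mid T)\ll\frac{p(c^\circ)^{1-t}}{m^t}.
\]
A tuple $\sigma\in A^t$ has at most $m/\Lambda$ common neighbours in $B$. For each of them, $p(\sigma,b)=p(b)^{1-t}\prod_lw(\sigma_l)$. Hence
\[
\mathbb P\bigl(S=\sigma,\ p(b_1)\ge\eps/|B|\bigr)\ll\frac{m^t}{\Lambda}\prod_lw(\sigma_l).
\]
We sum over the values $z$ of $c^\circ$ with $\nu(z)\le4p(z)/\eps$, and then over the tuples $\sigma$ with $z\in\bigcap_lM(\sigma_l)$. This gives
\[
\mathbb P(\mathcal E)\ll\sum_z\frac{p(z)^{1-t}}{m^t}\cdot\frac{m^t}{\Lambda}\,\nu(z)^t\ll\frac1\Lambda\sum_zp(z)\le\frac1\Lambda ,
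\]
a contradiction for large $\Lambda$.
\end{proof}

\subsection{Dense regime}

\begin{defi}
Let $A\subseteq V_i$ be non-empty and let $B\subseteq V_{i+1}$. The \emph{level} of $(A,B)$ is $\max_{a\in A}f(a)$.
\begin{itemize}[nosep]
\item $(A,B)$ is an \emph{$R$-pair} if $|B|\le R|A|$ and $e(a,B)\ge f(a)/2$ for all $a\in A$.
\item $(A,B)$ is \emph{$\lambda$-dense} if $|A|\ge\lambda|B|$ and $e(a,B)\ge\max\{f(a)/4,\lambda|B|\}$ for all $a\in A$.
\end{itemize}
\end{defi}

The point of the next lemma is that the density it produces does not depend on $R$.

\begin{lem}\label{lem:drop}
For each $R\ge1$ there is $\Lambda(R)\ge24$ such that, for large $C$, the following holds. If $(A,B)$ is an $R$-pair of level at most $|A|/\Lambda(R)$, then there is a $\frac14$-dense pair $(X,Y)$ with $X\subseteq A$.
\end{lem}

\begin{proof}
Let $Y$ consist of the vertices of $B$ adjacent to at least half of $A$. Each $b\in B\sm Y$ has $f(b)\ge|M(b)|\ge|A|/2$. Apply Lemma~\ref{lem:sparse} with $m=|A|/4$ and $4R$ in place of $R$. For large $\Lambda(R)$, it shows that fewer than $|A|/4$ vertices $a\in A$ have $e(a,B\sm Y)\ge f(a)/4$. All other $a\in A$ have $e(a,Y)\ge f(a)/4$.

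Since $e(A,Y)\ge|A||Y|/2$, at least a third of $A$ has $e(a,Y)\ge|Y|/4$. So a set $X$ of at least $|A|/12$ vertices satisfies both bounds. Finally, $|A||Y|/2\le e(A,Y)\le|A|^2/\Lambda(R)$ gives $|Y|\le|A|/12\le|X|$.
\end{proof}

From now on, fix $\lambda=1/(64\Lambda(32))$.

\begin{cor}\label{cor:16}
If $(A,B)$ is a $16$-pair, then there is a $\lambda$-dense pair $(X,Y)$ with $X\subseteq A$.
\end{cor}

\begin{proof}
If at least half of $A$ has $f(a)\le|A|/(2\Lambda(32))$, apply Lemma~\ref{lem:drop} to these vertices, which form a $32$-pair with $B$. Otherwise the remaining vertices have $e(a,B)\ge|A|/(4\Lambda(32))\ge\lambda|B|$, and they form a $\lambda$-dense pair with $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $r=3$]
As $(V_1,V_2)$ is a $16$-pair, a $\lambda$-dense pair exists. Take one, $(X,Y)$, of least level, and assume $X\subseteq V_1$. Put $m=|Y|$. Then $\tau\le f(x)\le4m$ for $x\in X$, and so $|X|,|Y|\ge\lambda C\rho/4$. Set
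\[
\eta=\frac\lambda{10},\qquad R=\frac{32}{\lambda\eta},\qquad\eps=\frac{\lambda}{40\Lambda(R)}.
\]
Let $Z$ consist of the vertices of $V_3$ with at least $\eta|X|/2$ non-neighbours in $X$. By~\eqref{eq:fM}, $|Z|\le8m/\eta$.

Call an edge $xy$ between $X$ and $Y$ \emph{bad} if it is of one of four types. For large $C$, there are at most $\eta|X|m$ edges of each type.
\begin{enumerate}
\item \emph{$e(y,X)<\eta|X|$.} Here the bound is immediate.
\item \emph{$e(y,X)\ge\eta|X|$ and $e(y,V_3\sm Z)>\eps\tau$.} Every edge from such a $y$ to $V_3\sm Z$ is $(\eta/2)$-heavy with respect to $X$. By Lemma~\ref{lem:heavy} there are $O(\rho m)$ such edges, and so at most $\eta m$ such vertices $y$.
\item \emph{$x$ and $y$ have more than $\eps m$ common neighbours in $Z$.} Then $|Z|>\eps m$, and $xy$ is $(\eps\eta/8)$-heavy with respect to $Z$. By Lemma~\ref{lem:heavy} there are $O(\rho|X|)$ such edges.
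\item \emph{$f(y)\ge f(x)$.} The numbers of non-neighbours of $x$ and $y$ in $V_3$ add up to $|M(x)|+n-f(y)\le n-\tau$. So Lemma~\ref{lem:booster} applies, with $Q=\emptyset$ and $c=\eta$.
\end{enumerate}
Since $e(X,Y)\ge\lambda|X|m$, fewer than half of the edges are bad. So for some $x\in X$, the set $Y_x$ of vertices of $Y$ joined to $x$ by good edges satisfies $|Y_x|\ge\max\{f(x)/8,\lambda m/2\}$. Every $y\in Y_x$ has
\[
f(y)<f(x),\qquad e(y,V_3\sm Z)\le\eps\tau,\qquad e(y,V_3\sm M(x))\le\eps m+\eps\tau\le5\eps m .
\]

Suppose that at least half of $Y_x$ has $f(y)\ge10\eps m$. As $|M(x)|\le f(x)$, these vertices form a $16$-pair with $M(x)$, and we apply Corollary~\ref{cor:16}.

Otherwise, the set $Y'$ of $y\in Y_x$ with $f(y)<10\eps m$ has size at least $\lambda m/4$. Then $(Y',Z)$ is an $R$-pair of level at most $10\eps m\le|Y'|/\Lambda(R)$, and we apply Lemma~\ref{lem:drop}.

Either way we obtain a $\lambda$-dense pair whose first set lies in $Y_x$. Its level is less than $f(x)$, contradicting the choice of $(X,Y)$.
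\end{proof}

\section{Four or more parts}\label{sec:many}

The following proposition completes the proofs of both theorems. For Theorem~\ref{thm:main}, take $\rho=n^{1-1/t}$ and use~\eqref{eq:kst}. For Theorem~\ref{thm:order}, take $\rho=\ex(n,n)/n$ or $\rho=\beta(n)$, and use Lemma~\ref{lem:beta} and Proposition~\ref{prop:lower}.

\begin{prop}\label{prop:many}
Let $r\ge4$ and $1\le\rho=\rho(n)=o(n)$. If $r$ is even, assume $\ex(n,n)=O(\rho n)$. If $r$ is odd, assume $\ex(m,n)=O(\rho m)$ uniformly for $m\ge\rho$. Then $\tau_r(n)\le C\rho$ for some constant $C$.
\end{prop}

Suppose not. Then there is a sequence of $H$-free graphs with $\Delta(\Gamma)\le D-\tau$ and $\tau/\rho\to\infty$, and necessarily $n\to\infty$. Decreasing $\tau$, we may assume $\tau=o(n)$. Asymptotic notation refers to this sequence. \emph{Throughout this section, adjacency and neighbourhoods refer to $\Gamma$.} A set \emph{dominates} $U$ if every vertex of $U$ has a neighbour in it.

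We measure sizes in units of $D$. Put $\kappa=n/D=2-1/k$ and $\theta=\tau/D$, and note that $k\ge2$. For a vertex set $S$ and $I\subseteq[r]$, let
\[
d(S,I)=\frac1D\sum_{u\in S}|N(u)\cap V_I|,\qquad\text{so that}\qquad d(S,[r])\le|S|(1-\theta).
\]
We omit braces around singletons.

We shall work inside a small random sample, while keeping track of true degrees. Degrees within the sample are accurate only to $o(1)$, which may be much larger than $\theta$. However, Lemma~\ref{lem:booster} supplies inequalities that are accurate to a small fraction of $\theta$. For odd $r$, these let us decrease a potential for ever, much as $f$ decreased in Section~\ref{sec:three}.

\subsection{Tree matchings}

A \emph{tree matching} on $I\subseteq[r]$ is an induced matching of $|I|-1$ edges in $\Gamma[V_I]$ that becomes a tree on $I$ when each part is contracted. We identify it with its vertex set $J$. For $i\in I$, orient the tree away from $i$ and let $J_i$ be the set of heads. Then $J_i$ is an IT of $I\sm i$.

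These are the induced matching configurations of Haxell and Szab\'o~\cite{HS}. The next lemma is a form of Haxell's theorem~\cite{Hax,HS}, and we include its proof for completeness.

\begin{lem}\label{lem:haxell}
Suppose that sets $U_i\subseteq V_i$, $i\in Q$, contain no IT of $Q$. Then there are a non-empty $I\subseteq Q$ and a set $J\subseteq U_I$ dominating $U_I$ such that either $|J|\le2|I|-3$ or $J$ is a tree matching on $I$.
\end{lem}

\begin{proof}
Take $Q$ minimal and fix $i_0\in Q$. Consider an IT $T$ of $Q\sm i_0$ in $U_Q$, together with a possibly empty sequence $x_1,\dots,x_m$. Put $Y_l=N(x_l)\cap T$ and $J^l=\bigcup_{h\le l}(\{x_h\}\cup Y_h)$. Let $I^l$ consist of $i_0$ and the indices of the parts meeting $Y_1\cup\dots\cup Y_l$. We require that each $Y_l$ is non-empty, and that $x_l\in U_{I^{l-1}}$ has no neighbour in $J^{l-1}$. The $Y_l$ are then disjoint. Make the choice for which $(|Y_1|,\dots,|Y_m|,\infty)$ is lexicographically least.

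Suppose $x\in U_{I^m}$ has no neighbour in $J^m$. It has no neighbour in $T$, or we could append it to the sequence. So $x\notin U_{i_0}$, and $x$ lies in the same part as some $y\in Y_l$. Replace $y$ by $x$ in $T$ and discard $x_{l+1},\dots,x_m$. This leaves $Y_1,\dots,Y_{l-1}$ unchanged and removes $y$ from $Y_l$. If $Y_l$ becomes empty, repeat with $x_l$ in the role of $x$. We end with an IT of $Q$ or a lexicographically smaller choice, a contradiction.

So $J=J^m$ dominates $U_I$, where $I=I^m$. We have $|I|=1+\sum|Y_l|$ and $|J|=m+\sum|Y_l|$. If some $|Y_l|\ge2$, then $|J|\le2|I|-3$. Otherwise $J$ is a tree matching.
\end{proof}

\begin{lem}\label{lem:supersat}
Fix $\gamma>0$ and let $q=|Q|$. If $|S|\le(2-q/k-\gamma)D$, then $V_Q\sm S$ contains $\Omega(n^q)$ ITs of $Q$.
\end{lem}

\begin{proof}
Sample a large constant number $m$ of vertices from each part. With probability at least $1/2$, the set $S$ and the neighbourhood of each sampled vertex occupy the right proportion of each sampled part, up to a small error. Suppose the sample then has no IT of $Q$ outside $S$. Lemma~\ref{lem:haxell} gives some $p\le q$ with
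\[
p\kappa\le(2p-2)+(2-q/k-\gamma)+\gamma/2 ,
\]
which is false as $p\kappa=2p-p/k$. So the ITs outside $S$ have density at least $m^{-q}/2$.
\end{proof}

\subsection{Passing to a sample}

Suppose for the moment that $r=2k+1$. Let $|Q|=k$ and $j\notin Q$. A vertex $z\in V_j$ \emph{$\eps$-blocks} $Q$ if $V_Q\sm N(z)$ contains fewer than $\eps n^k$ ITs of $Q$. The pair $(Q,j)$ is
\begin{itemize}[nosep]
\item \emph{free} if, for some constant $\eps>0$, only $O(\rho)$ vertices of $V_j$ $\eps$-block $Q$;
\item \emph{blocked} if, for some $\eps=o(1)$, there are $\omega(\rho)$ vertices of $V_j$ that $\eps$-block $Q$.
\end{itemize}
A pair that is not free along any subsequence is blocked. So, after passing to a subsequence, every pair is free or blocked. Fix a constant $\eps_0\in(0,1/k)$ such that $\eps=2\eps_0$ works for every free pair.

\begin{defi}
Let $[r]=L\cup\{j\}\cup Q$ be a partition, with $Q=\emptyset$ if $r$ is even. An IT $K$ of $L$ is \emph{deficient} if $d(K,j)\le\kappa-\theta/(2r)$ and either
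\begin{enumerate}[label=(\alph*),nosep]
\item $|Q|<k$ and $d(K,Q)\le1-|Q|/k-1/(4k)$, or
\item $|Q|=k$, the pair $(Q,j)$ is free, and $d(K,Q)\le\eps_0$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:deficient}
Let $X_i\subseteq V_i$ have size $\omega(\rho)$ for $i\in L$, with $X_i=V_i$ if $r$ is even. Then the deficient ITs have density $o(1)$ in $\prod_{i\in L}X_i$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:booster}. In case~(a) take $Y=V_j$. In case~(b) take $Y$ to be $V_j$ without the vertices that $2\eps_0$-block $Q$. Condition~(i) holds because $n-\tau/(2r)\le|Y|-\omega(\rho)$.

In case~(a), condition~(ii) follows from Lemma~\ref{lem:supersat} with $S=N(K\cup y)\cap V_Q$. In case~(b), $V_Q\sm N(y)$ contains at least $2\eps_0n^k$ ITs of $Q$, and at most $\eps_0n^k$ of them meet $N(K)$.
\end{proof}

Let $m\to\infty$ sufficiently slowly. Let $W_i$ be independent random $m$-subsets of the $V_i$, and let $W$ be their union. Give each vertex of $W$ \emph{weight} $\kappa/m$. With high probability:
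\begin{enumerate}[label=(W\arabic*),nosep]
\item $W$ contains no IT of $[r]$;
\item for all $u\in W$ and $i\in[r]$, the set $N(u)\cap W_i$ has weight $d(u,i)+o(1)$;
\item $W$ contains no deficient IT.
\end{enumerate}
Here (W1) and (W3) follow from Lemmas~\ref{lem:heavy} and~\ref{lem:deficient} by a union bound, and (W2) from Hoeffding's inequality. By (W2), if a set $S\subseteq W$ of bounded size dominates $W_I$, then
\begin{equation}\label{eq:dom}
d(S,I)\ge|I|\kappa-o(1).
\end{equation}

\begin{lem}\label{lem:global}
$W$ contains a tree matching $J$ on a set $I$ with $|I|\ge2k$, such that $d(J_i,i)>\kappa-\theta/(2r)$ for all $i\in I$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:haxell} to $W$ and put $p=|I|$. By~\eqref{eq:dom}, $2p-p/k\le d(J,I)+o(1)\le|J|+o(1)$. As $p/k\le5/2$, this rules out $|J|\le2p-3$. So $J$ is a tree matching and $p\ge2k$. The set $Q=[r]\sm I$ is either empty or a singleton. In the latter case $p=2k$, and the same inequality gives $d(J,Q)=o(1)$. Thus each $J_i$ satisfies~(a), and (W3) applies.
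\end{proof}

If $r=2k$, then summing over $i$ gives $r\kappa-\theta/2<d(J,[r])\le(2r-2)(1-\theta)$. This is absurd, since $r\kappa=2r-2$. So Proposition~\ref{prop:many} holds for even $r$, and from now on $r=2k+1$.

\subsection{Blocked pairs}

\begin{lem}\label{lem:free}
Every pair $(Q,j)$ is free.
\end{lem}

\begin{proof}
Suppose $(Q,j)$ is blocked. Choose $z$ uniformly, and independently of $W$, from $\omega(\rho)$ vertices of $V_j$ that $o(1)$-block $Q$. With high probability, (W2) also holds for $z$, the set $W\cup z$ contains no deficient IT, and $U=W_Q\sm N(z)$ contains no IT of $Q$. The second of these uses Lemma~\ref{lem:deficient} with $X_j$ the set from which $z$ was chosen.

Apply Lemma~\ref{lem:haxell} to $U$. With $p=|I|\le k$, we get $2p-p/k\le|J|+1+o(1)$. So $I=Q$ and $J$ is a tree matching.

For \emph{any} tree matching $J\subseteq U$ on $Q$, the set $J_i$ dominates $U\cap W_i$, because $U$ has no IT. So the $2k-1$ vertices of $J\cup z$ dominate $W_Q$, which has weight $2k-1$. Hence
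\begin{equation}\label{eq:tight}
\text{their neighbourhoods in $W_Q$ each have weight $1-o(1)$, and overlap in weight $o(1)$.}
\end{equation}
We draw two conclusions.

\emph{First, $(Q',j')$ is blocked for some $j'\in Q$, where $Q'=[r]\sm(Q\cup j)$.} Indeed,
\[
\sum_{i\in Q}d(J_i\cup z,i)\le(2k-1)(1-\theta)\le k(\kappa-\theta),
\]
so $d(J_{j'}\cup z,j')\le\kappa-\theta$ for some $j'\in Q$. By~\eqref{eq:tight}, $d(J\cup z,Q')=o(1)$. If $(Q',j')$ were free, then $J_{j'}\cup z$ would be deficient.

\emph{Second, almost every $w\in U$ has a neighbourhood of weight $1-o(1)$ in $U$.} Here `almost every' means all but $o(m)$. We use an exchange from~\cite{HS}. By~\eqref{eq:tight}, almost every $w\in U$ has exactly one neighbour $u$ in $J$. If $w\in W_i$, then $u\in J_i$. So replacing the partner of $u$ by $w$ gives another tree matching in $U$, and we apply~\eqref{eq:tight} to that. As every neighbourhood has weight at most $1+o(1)$, it follows that only $o(m^2)$ edges of $\Gamma[W]$ leave $U$.

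Applying the first conclusion twice gives a blocked pair $(Q'',j'')$ with $Q''=(Q\cup j)\sm j'$. Choose $z''$ and $U''=W_{Q''}\sm N(z'')$ as above, for the same sample $W$. The second conclusion holds for both $U$ and $U''$.

The set $U\cap W_{j'}$ has weight at least $\kappa-1-o(1)$ and is disjoint from $U''$. Almost every vertex in it has neighbours of weight $1-o(1)$ in $W_{Q\sm j'}\subseteq W_{Q''}$, but only of weight $o(1)$ in $U''$. So these neighbours lie almost entirely in $N(z'')$. Thus $N(z'')\cap W_{Q\sm j'}$ has weight $1-o(1)$, and consequently $U''$ contains almost all of $W_j$.

The same argument, with the roles of $U$ and $U''$ exchanged, shows that almost every vertex of $U''\cap W_j$ has neighbours of weight $1-o(1)$ in $N(z)$. But $N(z)\cap W$ has weight at most $1+o(1)$, as does the neighbourhood of each of its vertices. Counting edges between $W_j$ and $N(z)\cap W$ gives $\kappa\le1+o(1)$. This is false, as $k\ge2$.
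\end{proof}

\subsection{The descent}

Fix a sample satisfying (W1)--(W3). A \emph{state} is a triple $(v,J,I)$, where $J\subseteq W$ is a tree matching on $I$ and $v\in W\sm W_I$ has no neighbour in $J$. Its \emph{size} is $p=|I|$ and its \emph{potential} is
\[
\Psi=p\kappa-d(J\cup v,I).
\]
Put $g(p)=1-p/k$, so that $p\kappa=2p-1+g(p)$. Since $|J\cup v|=2p-1$,
\begin{equation}\label{eq:out}
d(J\cup v,[r]\sm I)\le\Psi-g(p)-\theta .
\end{equation}
So a state of small potential sends few edges to the other parts. The next lemma turns this into a new state of small potential.

\begin{lem}\label{lem:step}
Let $\emptyset\ne P\subsetneq[r]$, let $R\subseteq W$ be an IT of $[r]\sm P$, and let $v\in R$. Suppose that
\[
\lambda:=d(R\sm v,P)\le2-\frac{|P|}k-\frac1{3k}.
\]
Then there is a state $(v,J,I)$ with $I\subseteq P$ and potential at most $\lambda+\theta/2$.
\end{lem}

\begin{proof}
By (W1), $W_P\sm N(R)$ contains no IT of $P$. Take $I$ and $J$ from Lemma~\ref{lem:haxell}, and put $p=|I|$, $Q=P\sm I$, and $|J|=2p-2-e$ with $e\ge0$. Since $J\cup R$ dominates $W_I$, inequality~\eqref{eq:dom} gives
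\[
0\le d(J\cup R,Q)\le|J|+1+\lambda-p\kappa+o(1)\le1-\frac{|Q|}k-\frac1{3k}-e+o(1).
\]
Hence $e=0$ and $|Q|<k$, and $J$ is a tree matching. For each $i\in I$, the IT $R\cup J_i$ satisfies~(a). So $d(R\cup J_i,i)>\kappa-\theta/(2r)$ by (W3). Summing over $i\in I$ gives $d(J\cup v,I)+\lambda\ge p\kappa-\theta/2$.
\end{proof}

\begin{lem}\label{lem:start}
There is a state of size $1$ with potential at most $1-1/(2k)+o(1)$.
\end{lem}

\begin{proof}
Take $J$ and $I$ from Lemma~\ref{lem:global}, with $p=|I|$, and let $l_1,l_2$ be two leaves of the tree. Let $w_h$ be the partner of the vertex of $J$ in $V_{l_h}$. Then $w_h\in J_i$ only for $i=l_h$. Summing $d(J_i,i)$ over $i\in I$ gives
\[
p\kappa-o(1)\le(2p-4)+d(w_1,l_1)+d(w_2,l_2).
\]
As $p\le2k+1$, some $h$ has $d(w_h,l_h)\ge1-1/(2k)-o(1)$. The state $(w_h,\emptyset,\{l_h\})$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many} for odd $r$]
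Among the states of size at most $k$, choose one, $(v,J,I)$, of least potential $\Psi$. Let $p=|I|$ and $v\in V_j$. By Lemma~\ref{lem:start}, $\Psi\le1-1/(2k)+o(1)$.

We claim that $\Psi\ge\eps_0$. If $p<k$, then \eqref{eq:out} gives $\Psi\ge g(p)\ge1/k$. If $p=k$, then averaging as in Lemma~\ref{lem:free} gives $i\in I$ with $d(J_i\cup v,i)\le\kappa-\theta$. Were $\Psi<\eps_0$, the IT $J_i\cup v$ would be deficient, by~\eqref{eq:out} and Lemma~\ref{lem:free}. This proves the claim.

By the claim and~\eqref{eq:dom}, some $v'\in W_i$ with $i\in I$ has no neighbour in $J\cup v$. Then $R=J_i\cup\{v,v'\}$ is an IT of $I\cup j$. Let $P$ be the set of the remaining $2k-p$ indices. By~\eqref{eq:out},
\[
d(R\sm v',P)\le\Psi-g(p)-\theta\le\frac pk-\frac1{2k}+o(1)\le2-\frac{|P|}k-\frac1{3k}.
\]
Lemma~\ref{lem:step} gives a state $(v',J',I')$ of size $p'\le2k-p$ and potential
\[
\Psi'\le\Psi-g(p)-\theta/2<\Psi .
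\]
By minimality, $p'>k$. We therefore make one more step, this time into the complement of $I'$.

We have $d(J',I')\le2p'-2\le p'\kappa-1/k$. So by~\eqref{eq:dom}, some $x\in W_{i'}$ with $i'\in I'$ has no neighbour in $J'$. Then $R'=J'_{i'}\cup x$ is an IT of $I'$, and $P'=[r]\sm I'$ has size at most $k$. Since $p+p'\le2k$, we have $g(p)+g(p')\ge0$. Hence, by~\eqref{eq:out},
\[
d(R'\sm x,P')\le\Psi'-g(p')-\theta\le\Psi-\theta\le1-\frac1{3k}.
\]
Lemma~\ref{lem:step} now gives a state of size at most $k$ and potential at most $\Psi-\theta/2$. This contradicts the choice of $(v,J,I)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:order} reduces Problem~\ref{prob}, up to constant factors, to a bipartite problem whenever $r\ge4$ and $t\ge2$. For $r=3$ we have only shown that $\tau_3(n)$ is $\Omega(\beta(n))$ and $O(n^{1-1/t})$. These bounds agree when the K\H{o}v\'ari--S\'os--Tur\'an bound is tight, but we have not closed the gap unconditionally. The obstacle is Lemma~\ref{lem:sparse}, which uses the exponent $1-1/t$ itself.

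\begin{prob}
Is $\tau_3(n;t,s)=\Theta(\beta(n))$ for all $2\le t\le s$?
\end{prob}

We have made no attempt to optimise constants. For the octahedron $K_{2,2,2}$, the constructions in~\cite{BZ,CHLLMZ} give a lower bound of $(1-o(1))\sqrt n$, and ours does better. In the proof of Proposition~\ref{prop:lower} with $r=3$, let $Z$ consist of $h$ vertices of $K_{h+1}$, and join each of them to its $h$ incident edges, viewed as vertices of $S_0'$. Do the same for $Z'$. These graphs are $K_{2,2}$-free and require only $\binom{h+1}2\le n-h$. Thus $\tau_3(n;2,2)\ge(\sqrt2-o(1))\sqrt n$.

\begin{prob}
Does $\tau_3(n;2,2)/\sqrt n$ converge, and if so, is the limit $\sqrt2$?
\end{prob}

\begin{thebibliography}{99}
\bibitem{ARS} N. Alon, L. R\'onyai, and T. Szab\'o, Norm-graphs: variations and applications, \emph{J. Combin. Theory Ser. B} 76 (1999), 280--290.
\bibitem{BZ} A. Bhalkikar and Y. Zhao, On subgraphs of tripartite graphs, \emph{Discrete Math.} 346 (2023).
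\bibitem{BES} B. Bollob\'as, P. Erd\H{o}s, and E. Szemer\'edi, On complete subgraphs of $r$-chromatic graphs, \emph{Discrete Math.} 13 (1975), 97--107.
\bibitem{CHLLMZ} Y. Chen, J. He, A. Lo, C. Luo, J. Ma, and Y. Zhao, Complete tripartite subgraphs of balanced tripartite graphs with large minimum degree, arXiv:2411.19773.
\bibitem{DLZ} T. Dai, W. Liu, and X. Zhang, Independent transversal blow-up of graphs, arXiv:2502.19682.
\bibitem{DI} F. Di Braccio and F. Illingworth, The Zarankiewicz problem on tripartite graphs, arXiv:2412.03505.
\bibitem{Erd} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{ES} P. Erd\H{o}s and A. H. Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.
\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.
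\bibitem{Hax} P. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.
\bibitem{HS} P. Haxell and T. Szab\'o, Odd independent transversals are odd, \emph{Combin. Probab. Comput.} 15 (2006), 193--211.
\bibitem{HW} P. Haxell and R. Wdowinski, Constructing graphs with no independent transversals, \emph{Electron. J. Combin.} 31 (2024), P2.39.
\bibitem{Jin} G. Jin, Complete subgraphs of $r$-partite graphs, \emph{Combin. Probab. Comput.} 1 (1992), 241--250.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
\bibitem{ST} T. Szab\'o and G. Tardos, Extremal problems for transversals in graphs with bounded degree, \emph{Combinatorica} 26 (2006), 333--351.
\bibitem{TZ} Y. Tang and Y. Zhao, Number of independent transversals in multipartite graphs, arXiv:2504.03950.
\end{thebibliography}

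\end{document}
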